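\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bR}{\mathbf{k}}
\newcommand{\rlQ}{\mathsf{Q}}
\newcommand{\wlP}{\mathsf{P}}
\newcommand{\weyl}{\mathsf{W}}
\newcommand{\fqH}{R^{\Lambda_0}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Soc}{\operatorname{Soc}}
\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\md}{\text{\rm -mod}}

\begin{document}

\title[Finite quiver Hecke algebras of type $D^{(2)}_{\ell+1}$]
{A short proof of the Erdmann--Nakano type theorem for finite quiver Hecke algebras of type $D^{(2)}_{\ell+1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

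\begin{abstract}
Ariki and Park determined the representation type of the finite quiver Hecke algebras $\fqH(\beta)$ of type $D^{(2)}_{\ell+1}$. We reprove their theorem by inducing one step from the algebras of defect at most one. The proof needs no dimension formula and no explicit representation.
\end{abstract}

\maketitle

\section*{Introduction}

Erdmann and Nakano \cite{EN} showed that the representation type of a block of a Hecke algebra of the symmetric group is governed by the weight of the block. The finite quiver Hecke algebras $\fqH(\beta)$, which categorify the weight spaces of the basic module of an affine Lie algebra, are the analogues of these blocks in other Lie types. Ariki and Park gave a strategy for finding their representation type in \cite{AP1}, and they carried it out for type $D^{(2)}_{\ell+1}$, $\ell\ge2$, in \cite{AP2}. The answer depends only on an integer $k\ge0$, the defect. The algebra is simple for $k=0$, of finite type for $k=1$, tame for $k=2$ and wild for $k\ge3$.

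The proof in \cite{AP2} derives a dimension formula from the Fock space of neutral fermions and counts the simple $\fqH(2\delta)$-modules with Young walls. It then constructs several families of modules on shifted tableaux, checking the defining relations for each, and uses them to obtain the quiver and relations of $\fqH(2\delta)$. Wildness is proved for $\fqH(3\delta)$ and is passed to higher defect by a reduction lemma of Erdmann and Nakano. Graded dimension formulas were found later by Oh and Park \cite{OP} and by Hu and Shi \cite{HS}, and the strategy has been extended to higher levels in affine types $A$ and $C$ \cite{ASW,AHSW}.

In this paper we show that these computations can be avoided. The algebras of defect $0$ and $1$ are matrix algebras over $\bR$ and $\bR[x]/(x^2)$, and everything else is read off from the modules $F_iL$, where $L$ is an indecomposable projective module over one of them. There are two new points. First, every defect $k\ge2$ is reached from defect $1$ by a single functor $F_i$, and the endomorphism algebra of $F_iL$ is then
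$$\bR[x,y]/(x^2,\ y^k+cxy^{k-1})$$
for some scalar $c$. This gives infinite type for $k=2$ and wildness for all $k\ge3$ at once. Second, all but two of the indecomposable projective $\fqH(2\delta)$-modules have length $4$, and one count of composition factors, used twice, shows that the remaining two are biserial. The uniserial module which is built by hand in \cite[\S4.3]{AP2} appears here as the image of a homomorphism.

We rely on general theorems about categorification and finite dimensional algebras which also underlie \cite{AP2}, and we use no result of that paper. Several ideas do come from it. The projective modules $F_iL$ over $\fqH(2\delta)$, the use of adjunction to find their socles and composition factors, and the uniserial module $F_\ell T$ of \S4.1 are in \cite[\S5.2]{AP2}. Lemma \ref{lem:end} isolates an argument of \cite[\S5.3]{AP2}. The reduction along Weyl group orbits is from \cite{AP1}. The further results of \cite{AP2}, such as the shape of the Auslander--Reiten quiver, are not reproved here.

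In \S1 we collect facts about the defect and about finite dimensional algebras, and in \S2 we recall the categorification theorems. Projective modules are studied in \S3, and the theorem is proved in \S4.

\section{Preliminaries}

\subsection{Cartan datum}

Fix $\ell\ge2$ and put $I=\{0,1,\dots,\ell\}$. The Cartan matrix $(a_{ij})_{i,j\in I}$ of type $D^{(2)}_{\ell+1}$ has $a_{ii}=2$ and $a_{01}=a_{\ell,\ell-1}=-2$. Its other entries are $-1$ for $|i-j|=1$ and $0$ for $|i-j|>1$. Let $\wlP$ be the weight lattice, with simple roots $\alpha_i$ and simple coroots $h_i$, so that $\langle h_i,\alpha_j\rangle=a_{ij}$. Put $\rlQ=\bigoplus_i\Z\alpha_i$ and $\rlQ^+=\sum_i\Z_{\ge0}\alpha_i$. The invariant form satisfies
$$(\alpha_i|\mu)=d_i\langle h_i,\mu\rangle,\qquad (d_0,d_1,\dots,d_{\ell-1},d_\ell)=(1,2,\dots,2,1).$$
In particular $(\alpha_i|\alpha_j)=-2$ whenever $|i-j|=1$. The Weyl group $\weyl$ is generated by the reflections $r_i\mu=\mu-\langle h_i,\mu\rangle\alpha_i$, and it fixes the null root $\delta=\alpha_0+\dots+\alpha_\ell$. The fundamental weight $\Lambda_0$ satisfies $\langle h_i,\Lambda_0\rangle=\delta_{i0}$.

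\subsection{The defect}

As usual, the \emph{defect} of $\mu=\Lambda_0-\beta\in\Lambda_0+\rlQ$ is
$$\df(\mu)=(\Lambda_0|\beta)-\tfrac12(\beta|\beta).$$
Thus $\df(\Lambda_0-k\delta)=k$, and for $\gamma\in\rlQ$ we have
\begin{equation}\label{eq:def}
\df(\mu+\gamma)=\df(\mu)-(\mu|\gamma)-\tfrac12(\gamma|\gamma).
\end{equation}
It follows that the defect is $\weyl$-invariant and that
\begin{equation}\label{eq:step}
\df(\mu\pm\alpha_i)=\df(\mu)-d_i\bigl(1\pm\langle h_i,\mu\rangle\bigr).
\end{equation}

\begin{lemma}\label{lem:def}
\begin{enumerate}
\item Elements of $\Lambda_0+\rlQ$ with the same defect are $\weyl$-conjugate.
\item For each $k\in\Z$ there are $\mu\in\Lambda_0+\rlQ$ and $i\in\{0,\ell\}$ with $\df(\mu)=1$ and $\langle h_i,\mu\rangle=k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\mu=\Lambda_0-\sum_i b_i\alpha_i$ and put $t_i=b_{i-1}-b_i$ for $1\le i\le\ell$. Then $\df(\mu)=b_0-\sum_i t_i^2$, so $\mu\mapsto(t_1,\dots,t_\ell)$ is a bijection from the elements of any given defect onto $\Z^\ell$. We have
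$$\langle h_0,\mu\rangle=1-2t_1,\qquad \langle h_i,\mu\rangle=t_i-t_{i+1}\quad(0<i<\ell),\qquad \langle h_\ell,\mu\rangle=2t_\ell,$$
which proves (2). Moreover $r_0$ replaces $t_1$ by $1-t_1$, the reflection $r_i$ exchanges $t_i$ and $t_{i+1}$ for $0<i<\ell$, and $r_\ell$ changes the sign of $t_\ell$. These maps generate all signed permutations and all translations of $\Z^\ell$, which proves (1).
\end{proof}

\subsection{Finite dimensional algebras}

We work over an algebraically closed field $\bR$ of any characteristic. Modules are finite dimensional left modules, and \emph{tame} means of infinite representation type and not wild. We call a module with simple top \emph{biserial} if its radical is uniserial, or is the sum of two uniserial submodules whose intersection is zero or simple. An algebra is \emph{biserial} if its indecomposable projective left and right modules are biserial. The following facts are known.

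\begin{thm}\label{thm:alg}
Let $A$ be a finite dimensional $\bR$-algebra.
\begin{enumerate}
\item {\rm(\cite[\S I.4]{Er})} Let $B$ be a quotient of $\End_A(P)^{\rm op}$, where $P$ is projective. If $B$ is of infinite type, or wild, then so is $A$.
\item {\rm(\cite{Dr,Rin})} The algebra $\bR[x,y]/(x,y)^2$ is of infinite type, and the algebra $\bR[x,y]/(x^2,xy^2,y^3)$ is wild.
\item {\rm(\cite{CB})} If $A$ is biserial, then $A$ is not wild.
\item {\rm(\cite{Ric,Kr})} Derived equivalent self-injective algebras are stably equivalent, and hence have the same representation type.
\end{enumerate}
\end{thm}

Note that a module of length at most $3$ with simple top and simple socle is uniserial.

\begin{lemma}\label{lem:biserial}
Let $P$ be a module with simple top and simple socle.
\begin{enumerate}
\item If $P$ has length $4$, then $P$ is biserial.
\item Let $U\ne0$ be a uniserial submodule such that $P/U$ is uniserial of length $3$, and let $P'$ be the projective cover of the middle composition factor of $P/U$. Suppose that the image of every homomorphism $P'\to\Rad P$ has length at most $3$. Then $P$ is biserial, and one of these images is uniserial of length $3$.
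\end{enumerate}
\end{lemma}

\begin{proof}
Every nonzero submodule of $P$ contains $\Soc P$.

(1) The module $\Rad P/\Soc P$ has length $2$, so it is uniserial or a direct sum of two simple modules. Take preimages in $P$.

(2) Lift a surjection $P'\to(\Rad P)/U$ to a map $P'\to\Rad P$, and let $V$ be the image. Then $U+V=\Rad P$, so $V/(U\cap V)$ has length $2$. Since $U\cap V\supseteq\Soc P$ and $V$ has length at most $3$, we see that $U\cap V=\Soc P$ and that $V$ has length $3$. As $V$ has simple top and simple socle, it is uniserial.
\end{proof}

\section{Quiver Hecke algebras}

Choose polynomials $\mathcal Q_{i,j}(u,v)=\mathcal Q_{j,i}(v,u)\in\bR[u,v]$ as follows. We put $\mathcal Q_{i,i}=0$. For $i\ne j$, the polynomial $\mathcal Q_{i,j}$ is homogeneous of degree $-2(\alpha_i|\alpha_j)$ when $\deg u=2d_i$ and $\deg v=2d_j$, and its coefficient of $u^{-a_{ij}}$ is nonzero. For $\beta\in\rlQ^+$ of height $m$, let $I^\beta$ be the set of $\nu\in I^m$ with $\alpha_{\nu_1}+\dots+\alpha_{\nu_m}=\beta$. We write $s_a$ for the transposition $(a,a+1)$.

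\begin{defn}[\cite{KL,Ro}]
The \emph{finite quiver Hecke algebra} $\fqH(\beta)$ is generated by orthogonal idempotents $e(\nu)$, $\nu\in I^\beta$, with sum $1$, by elements $x_1,\dots,x_m$ which commute with each other and with the $e(\nu)$, and by $\psi_1,\dots,\psi_{m-1}$. The remaining relations are
\begin{gather*}
\psi_ae(\nu)=e(s_a\nu)\psi_a,\qquad \psi_a\psi_b=\psi_b\psi_a\quad(|a-b|>1),\\
\psi_a^2e(\nu)=\mathcal Q_{\nu_a,\nu_{a+1}}(x_a,x_{a+1})e(\nu),\qquad x_1^{\langle h_{\nu_1},\Lambda_0\rangle}e(\nu)=0,\\
(\psi_ax_b-x_{s_a(b)}\psi_a)e(\nu)=\delta_{\nu_a,\nu_{a+1}}(\delta_{b,a+1}-\delta_{b,a})e(\nu),\\
\begin{split}
&(\psi_{a+1}\psi_a\psi_{a+1}-\psi_a\psi_{a+1}\psi_a)e(\nu)\\
&\qquad=\delta_{\nu_a,\nu_{a+2}}\frac{\mathcal Q_{\nu_a,\nu_{a+1}}(x_a,x_{a+1})-\mathcal Q_{\nu_a,\nu_{a+1}}(x_{a+2},x_{a+1})}{x_a-x_{a+2}}e(\nu).
\end{split}
\end{gather*}
It is graded by $\deg e(\nu)=0$, $\deg x_ae(\nu)=2d_{\nu_a}$ and $\deg\psi_ae(\nu)=-(\alpha_{\nu_a}|\alpha_{\nu_{a+1}})$.
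\end{defn}

The algebra $\fqH(\beta)$ is finite dimensional \cite[Cor.~4.4]{KK}, and it has an anti-involution fixing the generators. We have $\fqH(0)=\bR$, and we put $\fqH(\beta)=0$ for $\beta\in\rlQ\setminus\rlQ^+$. It is convenient to index the algebras by weights, so we write
$$R_\mu=\fqH(\beta)\qquad\text{for }\mu=\Lambda_0-\beta.$$
Homomorphisms are not required to preserve degrees. Thus $\End(M)$ is a graded algebra when $M$ is a graded module.

Let $e(\beta,i)\in R_{\mu-\alpha_i}$ be the sum of the $e(\nu)$ for which $\nu$ ends in $i$. The restriction and induction functors are
\begin{align*}
E_i&:R_{\mu-\alpha_i}\md\to R_\mu\md, & N&\mapsto e(\beta,i)N,\\
F_i&:R_\mu\md\to R_{\mu-\alpha_i}\md, & M&\mapsto R_{\mu-\alpha_i}e(\beta,i)\otimes_{R_\mu}M.
\end{align*}
The functor $F_i$ is left adjoint to $E_i$, with unit $\eta:\mathrm{id}\to E_iF_i$. Right multiplication by $x_{m+1}$ on $R_{\mu-\alpha_i}e(\beta,i)$ defines a natural endomorphism $y$ of $F_i$, of degree $2d_i$.

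\begin{thm}[{\cite[Thms.~4.5, 5.1, 5.2]{KK}, \cite[Thms.~3.4, 3.5]{Ka}}]\label{thm:KK}
Let $M$ be an $R_\mu$-module and $n=\langle h_i,\mu\rangle$.
\begin{enumerate}
\item The functors $E_i$ and $F_i$ are exact and biadjoint, and they preserve projective modules.
\item If $j\ne i$, then $E_jF_iM\simeq F_iE_jM$.
\item If $n\le0$, then $F_iE_iM\simeq E_iF_iM\oplus M^{\oplus(-n)}$.
\item If $n\ge0$, there is an isomorphism $F_iE_iM\oplus M^{\oplus n}\to E_iF_iM$ whose components on the copies of $M$ are $E_i(y^s)\circ\eta$ for $0\le s<n$.
\end{enumerate}
\end{thm}

The idempotents $e(\beta-\alpha_i,i)$ add up to $1$ if $\beta\ne0$, so a simple $R_\mu$-module $S$ with $\mu\ne\Lambda_0$ has $E_iS\ne0$ for some $i$. By adjunction we obtain the following.
\begin{equation}\label{eq:cover}
\parbox{0.82\textwidth}{If $\mu\neq\Lambda_0$, each simple $R_\mu$-module is a quotient of $F_iL$ for some $i\in I$ and some indecomposable projective $R_{\mu+\alpha_i}$-module $L$.}
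\end{equation}

By \cite{KK}, the functors $E_i$ and $F_i$ form an integrable categorical action in the sense of \cite{Ro}. Hence the theorem of Chuang and Rouquier applies to them; see also \cite[\S4]{AP1}. The divided power $F_i^{(n)}$ is the summand of $F_i^n$ cut out by a homogeneous primitive idempotent of the nilHecke algebra, so it is given by a graded bimodule.

\begin{thm}[{\cite[Thm.~6.4]{CR}, \cite{Ro}}]\label{thm:CR}
Let $n=\langle h_i,\mu\rangle\ge0$. There is a complex of functors, with terms $F_i^{(n+r)}E_i^{(r)}$ for $r\ge0$, which induces an equivalence $D^b(R_\mu\md)\to D^b(R_{r_i\mu}\md)$. In particular, if $R_{\mu+\alpha_i}=0$, then $F_i^{(n)}:R_\mu\md\to R_{r_i\mu}\md$ is an equivalence.
\end{thm}

The last assertion is the general form of the equivalences of Scopes \cite{Sc}; compare \cite[Lem.~3.1]{We}. Part (1) of the next proposition is the reduction used in \cite[Cor.~4.8]{AP1}.

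\begin{prop}\label{prop:orbit}
\begin{enumerate}
\item The algebra $R_\mu$ is self-injective, and its representation type depends only on $\df(\mu)$.
\item If $\df(\mu)<0$, then $R_\mu=0$.
\item Suppose that $\df(\mu)\le1$. Then $R_{\mu+\alpha_i}=0$ if $\langle h_i,\mu\rangle>0$, and $R_{\mu-\alpha_i}=0$ if $\langle h_i,\mu\rangle<0$.
\end{enumerate}
\end{prop}

\begin{proof}
Each $F_i$ has an exact left adjoint, so $R_\mu e(\nu)\simeq F_{\nu_m}\cdots F_{\nu_1}\bR$ is injective. Thus $R_\mu$ is self-injective. By Lemma \ref{lem:def}(1) and Theorem \ref{thm:CR}, it is derived equivalent to $\fqH(k\delta)$, where $k=\df(\mu)$. This gives (2) and, by Theorem \ref{thm:alg}(4), also (1). Part (3) follows from (2) and \eqref{eq:step}.
\end{proof}

\begin{lemma}\label{lem:end}
Let $L$ be a graded $R_\mu$-module such that $E_iL=0$ and $C=\End(L)$ is commutative. If $n=\langle h_i,\mu\rangle>0$, there is an isomorphism of graded algebras
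$$\End(F_iL)\simeq C[y]/(f),\qquad \deg y=2d_i,$$
where $f$ is homogeneous and is monic of degree $n$ as a polynomial in $y$.
\end{lemma}

\begin{proof}
As $y$ is natural, it commutes with $F_i(c)$ for $c\in C$. So we have a homomorphism of graded algebras $C[y]\to\End(F_iL)$. The adjunction $\End(F_iL)\simeq\Hom(L,E_iF_iL)$ takes $y^sF_i(c)$ to $E_i(y^s)\circ\eta\circ c$. By Theorem \ref{thm:KK}(4), our homomorphism therefore maps $\bigoplus_{s<n}Cy^s$ bijectively onto $\End(F_iL)$. Expressing the image of $y^n$ in these terms gives $f$.
\end{proof}

\section{Representations of $\fqH(\beta)$}

\subsection{Defect zero and defect one}

\begin{prop}\label{prop:small}
If $\df(\mu)\in\{0,1\}$, then $R_\mu$ has a unique indecomposable projective module $L_\mu$. It has a grading for which
$$\End(L_\mu)\simeq\begin{cases}\bR&\text{if }\df(\mu)=0,\\ \bR[x]/(x^2)\text{ with }\deg x=2&\text{if }\df(\mu)=1.\end{cases}$$
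\end{prop}

\begin{proof}
Suppose that $r_i\mu\ne\mu$. After exchanging $\mu$ and $r_i\mu$ if necessary, we have $\langle h_i,\mu\rangle>0$. By Proposition \ref{prop:orbit}(3) and Theorem \ref{thm:CR}, the algebras $R_\mu$ and $R_{r_i\mu}$ are Morita equivalent through a graded bimodule, and the dual bimodule gives the inverse. So the assertion holds for $\mu$ if and only if it holds for $r_i\mu$. By Lemma \ref{lem:def}(1), it is enough to treat $\Lambda_0$ and $\Lambda_0-\delta$. The first case is clear, as $R_{\Lambda_0}=\bR$.

By \eqref{eq:step}, the defect of $\Lambda_0-\delta+\alpha_i$ is $-1$ for $i<\ell$ and $0$ for $i=\ell$. Put $\xi=\Lambda_0-\delta+\alpha_\ell$. By \eqref{eq:cover}, every simple $\fqH(\delta)$-module is a quotient of the projective module $F_\ell L_\xi$. Since $\langle h_\ell,\xi\rangle=2$, we have $E_\ell L_\xi=0$, and Lemma \ref{lem:end} gives $\End(F_\ell L_\xi)\simeq\bR[y]/(y^2)$ with $\deg y=2$. This algebra is local, so $F_\ell L_\xi$ is the only indecomposable projective $\fqH(\delta)$-module.
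\end{proof}

\subsection{Projective $\fqH(2\delta)$-modules}

Put $\lambda=\Lambda_0-2\delta$ and $\mu_i=\lambda+\alpha_i$. By \eqref{eq:step}, $\df(\mu_i)=\delta_{i\ell}$. We may therefore define
$$L_i=L_{\mu_i},\qquad P_i=F_iL_i\qquad(i\in I).$$
Note that $\dim\End(L_i)=1+\delta_{i\ell}$.

\begin{prop}\label{prop:cartan}
The modules $P_0,\dots,P_\ell$ are the indecomposable projective $\fqH(2\delta)$-modules, without repetition. The top $S_i$ of $P_i$ is isomorphic to its socle, and the composition factors are given by
\begin{align*}
[P_0]&=3[S_0]+[S_1],\\
[P_i]&=[S_{i-1}]+2[S_i]+[S_{i+1}]\qquad(1\le i\le\ell-2),\\
[P_{\ell-1}]&=[S_{\ell-2}]+2[S_{\ell-1}]+2[S_\ell],\\
[P_\ell]&=2[S_{\ell-1}]+4[S_\ell].
\end{align*}
\end{prop}

\begin{proof}
We compute $c_{ij}=\dim\Hom(P_j,P_i)$. Since $\langle h_i,\mu_i\rangle=2+\delta_{i0}$, we have $E_iL_i=0$ by Proposition \ref{prop:orbit}(3). Lemma \ref{lem:end} shows that
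$$c_{ii}=(2+\delta_{i0})(1+\delta_{i\ell}),$$
and that $\End(P_i)$ is generated by elements of positive degree. Hence $\End(P_i)$ is local and $P_i$ is indecomposable.

Let $i\ne j$ and $\xi=\lambda+\alpha_i+\alpha_j$. By Theorem \ref{thm:KK}(1) and (2),
$$\Hom(P_j,P_i)\simeq\Hom(L_j,F_iE_jL_i)\simeq\Hom(E_iL_j,E_jL_i),$$
where $E_iL_j$ and $E_jL_i$ are projective $R_\xi$-modules. By \eqref{eq:def},
$$\df(\xi)=\df(\mu_i)+\df(\mu_j)-\df(\lambda)-(\alpha_i|\alpha_j)=\delta_{i\ell}+\delta_{j\ell}-2-(\alpha_i|\alpha_j).$$
If $|i-j|>1$, this is negative, and so $c_{ij}=0$.

If $|i-j|=1$, then $\df(\xi)=\delta_{i\ell}+\delta_{j\ell}\in\{0,1\}$, and $E_jL_i$ is a direct sum of copies of $L_\xi$. Now $\langle h_j,\mu_i\rangle=\delta_{j0}+a_{ji}=-(1+\delta_{j\ell})$. So $F_jL_i=0$ by Proposition \ref{prop:orbit}(3), and Theorem \ref{thm:KK}(3) gives
$$\dim\End(E_jL_i)=\dim\Hom(F_jE_jL_i,L_i)=(1+\delta_{j\ell})(1+\delta_{i\ell})\in\{1,2\}.$$
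Thus $E_jL_i\simeq L_\xi$. By symmetry $E_iL_j\simeq L_\xi$, and therefore $c_{ij}=1+\delta_{i\ell}+\delta_{j\ell}$.

For $i\ne j$ we have found that $c_{ij}<\max(c_{ii},c_{jj})$, so $P_i\not\simeq P_j$. The list is complete by \eqref{eq:cover}, and $c_{ij}$ is the multiplicity of $S_j$ in $P_i$.

Finally, let $j\ne i$. Then $\Hom(L_i,E_iS_j)\simeq\Hom(P_i,S_j)=0$, so $E_iS_j=0$. Hence $\Hom(S_j,P_i)\simeq\Hom(E_iS_j,L_i)=0$. The socle of $P_i$ is simple because the algebra is self-injective, so it is $S_i$.
\end{proof}

\section{Representation type}

\subsection{The algebra $\fqH(2\delta)$}

\begin{prop}\label{prop:biserial}
The algebra $\fqH(2\delta)$ is biserial.
\end{prop}

\begin{proof}
In view of the anti-involution, it suffices to show that each $P_i$ is biserial. For $i\le\ell-2$ the module $P_i$ has length $4$, and Lemma \ref{lem:biserial}(1) applies.

Consider $P_\ell$. By Proposition \ref{prop:small}, there is an exact sequence $0\to T\to L_\ell\to T\to0$ with $T$ simple. Applying $F_\ell$ and writing $U=F_\ell T$, we obtain an exact sequence
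$$0\longrightarrow U\longrightarrow P_\ell\longrightarrow U\longrightarrow0.$$
Hence $[U]=[S_{\ell-1}]+2[S_\ell]$, and $U$ has top $S_\ell$ and socle $S_\ell$. So $U\simeq P_\ell/U$ is uniserial with middle factor $S_{\ell-1}$. A homomorphism $P_{\ell-1}\to P_\ell$ kills the socle $S_{\ell-1}$, and its image has no factor $S_{\ell-2}$ because $P_\ell$ has none. The composition factors of the image are therefore among $S_{\ell-1},S_\ell,S_\ell$. By Lemma \ref{lem:biserial}(2), $P_\ell$ is biserial, and $P_{\ell-1}$ has a uniserial quotient $V$ of length $3$. The factors of $V$, from the top, are $S_{\ell-1},S_\ell,S_\ell$.

Now consider $P_{\ell-1}$. The kernel of $P_{\ell-1}\to V$ has length $2$ and simple socle, so it is uniserial. The module $\Rad P_{\ell-1}$ has length $4$ and has a factor $S_{\ell-2}$, so the image of any homomorphism $P_\ell\to\Rad P_{\ell-1}$ has length at most $3$. By Lemma \ref{lem:biserial}(2) again, $P_{\ell-1}$ is biserial.
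\end{proof}

\subsection{The algebras $\fqH(k\delta)$}

\begin{prop}\label{prop:wild}
The algebra $\fqH(k\delta)$ is of infinite type for $k\ge2$, and it is wild for $k\ge3$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:def}(2), there are $\mu$ and $i$ with $\df(\mu)=1$, $d_i=1$ and $\langle h_i,\mu\rangle=k$. Then $\df(\mu-\alpha_i)=k$ by \eqref{eq:step}, so $R_{\mu-\alpha_i}$ has the same representation type as $\fqH(k\delta)$. We have $E_iL_\mu=0$ by Proposition \ref{prop:orbit}(3). Apply Lemma \ref{lem:end} to $L_\mu$, with $C=\bR[x]/(x^2)$. Both $x$ and $y$ have degree $2$ and $f$ is homogeneous, so the projective $R_{\mu-\alpha_i}$-module $F_iL_\mu$ satisfies
$$\End(F_iL_\mu)\simeq\bR[x,y]/(x^2,\ y^k+cxy^{k-1})$$
for some $c\in\bR$. This algebra maps onto $\bR[x,y]/(x,y)^2$ if $k\ge2$, and onto $\bR[x,y]/(x^2,xy^2,y^3)$ if $k\ge3$. The result follows from Theorem \ref{thm:alg}(1) and (2).
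\end{proof}

\subsection{Representation type of $\fqH(\beta)$}

By Lemma \ref{lem:def}(1) and Proposition \ref{prop:orbit}(2), every nonzero $\fqH(\beta)$ occurs in the following theorem.

\begin{thm}[Ariki--Park \cite{AP2}]\label{thm:main}
Let $\ell\ge2$, $\kappa\in\weyl\Lambda_0$ and $k\in\Z_{\ge0}$. In type $D^{(2)}_{\ell+1}$, the algebra $\fqH(\Lambda_0-\kappa+k\delta)$ is
\begin{enumerate}
\item simple for $k=0$,
\item of finite representation type and not semisimple for $k=1$,
\item tame for $k=2$,
\item wild for $k\ge3$.
\end{enumerate}
\end{thm}

\begin{proof}
The algebra is $R_{\kappa-k\delta}$, and $\df(\kappa-k\delta)=k$. By Proposition \ref{prop:small}, it is a matrix algebra over $\bR$ if $k=0$ and over $\bR[x]/(x^2)$ if $k=1$. This proves (1) and (2). For $k\ge2$, Proposition \ref{prop:orbit}(1) allows us to take $\kappa=\Lambda_0$. The algebra $\fqH(2\delta)$ is not wild, by Proposition \ref{prop:biserial} and Theorem \ref{thm:alg}(3). Proposition \ref{prop:wild} now gives (3) and (4).
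\end{proof}

The proof is the same for every characteristic and every choice of the polynomials $\mathcal Q_{i,j}$. The grading is essential in Proposition \ref{prop:wild}, where it excludes relations such as $y^k+x=0$, which would make the endomorphism algebra uniserial.

\end{document}
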